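\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Globally Convergent Downlink Interference Alignment and Its Optimal User Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how linear interference alignment can be attained without symbol extension. Opportunistic schemes avoid iterative beamformer design, which has lacked a global guarantee, at the price of a user population polynomial in the signal-to-noise ratio (SNR). We provide this guarantee. In every multi-antenna network where alignment is feasible, and for almost every channel, each stationary point of the interference leakage is an exact alignment solution or a strict saddle. As a result, a damped form of distributed leakage minimization converges to exact alignment from almost every initial point. For one stream per cell, we also give a randomized algorithm that aligns Rayleigh channels in polynomial time up to the feasibility limit. Finally, we determine the price in users beyond that limit. With $K$ cells, $M$ antennas per base station, $L$ antennas per user and $S$ single-stream users scheduled per cell, the optimal user scaling exponent of linear schemes for $KS$ degrees-of-freedom is exactly $\max\{KS+1-M-L,0\}$.
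\end{abstract}

\section{Introduction}

Interference alignment (IA) confines the unwanted signals at each receiver to a small subspace. It attains the optimal degrees-of-freedom (DoF) of interference channels~\cite{CJ} and gives large gains in cellular networks~\cite{SuhTse,SuhHoTse}, but the full gain needs long symbol extensions~\cite{LiOzgur}. Much work has therefore relied on antennas alone. It is well understood when such a solution exists for generic channels~\cite{Yetis,RLL,BCT,GBS}. It is much less clear how a network can find one.

The standard method is the leakage minimization of Gomadam, Cadambe and Jafar~\cite{GCJ}; see also~\cite{Peters} and, for cellular networks,~\cite{Zhuang}. It is distributed and works well in simulations. However, the objective is nonconvex, and convergence to an aligning solution has remained unproved. For arbitrary given channels, even deciding feasibility is NP-hard~\cite{RSL}. The closest result we know is due to Ruan, Lau and Win~\cite{RLW}. They fix an identity block in each filter and state that, in feasible systems, all local minima of the resulting unnormalized objective are global. That objective is a different function on a noncompact space, and the statement does not exclude saddle points or divergence. Homotopy methods have also been used~\cite{GFS}, but we know of no polynomial complexity bound for them.

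Opportunistic schemes replace iteration by user selection~\cite{SH,Nguyen,Tajer}. In the opportunistic downlink IA (ODIA) of Yang, Shin, Jung, Suh and Paulraj~\cite{ODIA}, each base station (BS) fixes a random signal space and schedules users that see little interference. This gives $KS$ DoF with $N=\omega(\SNR^{(K-1)S-L+1})$ users per cell. Two questions remain: can iteration be trusted, and how many users are needed once the beamformers are optimized?

Our contribution is threefold.
\begin{itemize}
\item We prove that, for any connectivity and any numbers of antennas and streams, feasibility implies that the leakage has no spurious local minimum for almost every channel (Theorem~\ref{th:land}). A distributed iteration then converges to exact alignment almost surely (Theorem~\ref{th:conv}).
\item For $S=1$, we align Rayleigh channels in polynomial time whenever $K\le M+L-1$, which is the whole feasible range (Theorem~\ref{th:poly}).
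\item We show that the optimal user scaling exponent is $KS+1-M-L$ when this number is positive (Theorem~\ref{th:users}). It is smaller than the ODIA exponent by $M-S$, and it comes with a converse.
\end{itemize}

Several ideas are borrowed. Curvature was used to exclude minima of the norm of a holomorphic section by Bott~\cite{Bott} and Griffiths~\cite{Griffiths}. Their argument needs strictly positive curvature, which fails here, and Lemmas~\ref{lem:active} and~\ref{lem:idle} replace it. Our splitting by rank is in the spirit of Schofield~\cite{Schofield}. The passage from strict saddles to convergence follows~\cite{AMA,Lee}. The randomized homotopy follows the strategy of Beltr\'an and Pardo~\cite{BP}, and uses the correspondence between single-stream solutions and binary matrices studied in~\cite{GSB}.

Section~\ref{sec:model} gives the models and Section~\ref{sec:scheme} the iteration. Section~\ref{sec:dof} proves convergence, Section~\ref{sec:poly} treats complexity, and Section~\ref{sec:users} treats user scaling. Section~\ref{sec:conc} concludes.

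\section{System and Channel Models}\label{sec:model}

We write $A^*$ for the conjugate transpose and $\|\cdot\|$ for the Frobenius norm, also of a family of matrices. The symbols $\lesssim$ and $\gtrsim$ hide positive constant factors.

\subsection{Cellular Downlink}

There are $K\ge2$ cells. Each has a BS with $M$ antennas and $N$ users with $L$ antennas each. The channel $H_{ik}\in\C^{L\times M}$ from BS $k$ to user $i$ has independent $\mathcal{CN}(0,1)$ entries and is constant during transmission.

A \emph{linear scheme} schedules $S\le\min\{M,N\}$ users per cell and sends one stream to each, without symbol extension. BS $k$ uses a precoder $W_k\in\C^{M\times S}$ with $\|W_k\|\le1$. User $i$ applies a unit vector $u_i$ and observes
\[
y_i=\sum_k u_i^*H_{ik}W_kx_k+n_i .
\]
The symbols have unit power, and the noise has variance $1/\SNR$. The rate of user $i$ is $\log(1+\mathsf{SINR}_i)$, where $\mathsf{SINR}_i$ is its signal-to-interference-plus-noise ratio. A scheme achieves $d$ DoF if its sum-rate is at least $(d-o(1))\log\SNR$ with probability tending to one. Throughout,
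\[
\tau=KS+1-M-L .
\]

\subsection{General Alignment Networks}

Let receiver $i$ have $L_i$ antennas and an $s_i$-dimensional receive space. Let transmitter $k$ have $M_k$ antennas and a $d_k$-dimensional signal space. We represent these spaces by matrices $U_i$ and $P_k$ with orthonormal columns. The tuples $z=(U,P)$ of subspaces form a compact product of Grassmannians $\mathcal Z$, with its usual metric.

Given a set $\mathcal L$ of interfering links and channels $H=(H_{ik})_{(i,k)\in\mathcal L}$, the \emph{leakage} is
\begin{equation}\label{eq:leak}
f_H(z)=\sum_{(i,k)\in\mathcal L}\|U_i^*H_{ik}P_k\|^2 .
\end{equation}
Sums over $i$ or $k$ below run over links in $\mathcal L$. The network is \emph{feasible} if $f_H$ has a zero for a set of $H$ of positive Lebesgue measure. A \emph{strict saddle} is a stationary point whose Hessian has a negative eigenvalue.

In the downlink, $s_i=1$, $d_k=S$, and $\mathcal L$ joins each scheduled user to the BSs of the other cells. The uplink and the interference channel are also special cases.

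\section{Proposed Iterative Alignment}\label{sec:scheme}

\subsection{Overall Procedure}

Fix any $\mu>0$ and any integer $m\ge1$.

\subsubsection{Initialization}
Every node draws its subspace independently and isotropically.

\subsubsection{Receive Update}
Receiver $i$ measures its interference covariance $Q_i=\sum_kH_{ik}P_kP_k^*H_{ik}^*$. It replaces its subspace by the span of $(I+\mu Q_i)^{-m}U_i$.

\subsubsection{Transmit Update}
By reciprocity, transmitter $k$ measures $\tilde Q_k=\sum_iH_{ik}^*U_iU_i^*H_{ik}$. It replaces its subspace by the span of $(I+\mu\tilde Q_k)^{-m}P_k$. The two updates are repeated in turn.

\subsubsection{Downlink Data Transmission}
Let $\Gamma_k$ be the $S\times S$ matrix with rows $u_i^*H_{ik}P_k$, where $i$ runs over the scheduled users of cell $k$. As in~\cite{SuhHoTse,ODIA}, the BS removes intra-cell interference by using $W_k=P_k\Gamma_k^{-1}/\|\Gamma_k^{-1}\|$.

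Each node uses only its own covariance, which we assume to be measured exactly. The algorithm of~\cite{GCJ} jumps to the weakest eigenvectors of this covariance. Our update takes $m$ steps of inverse iteration toward them.

\subsection{Achievable Sum-Rate and DoF}

A user of cell $k$ has
\begin{equation}\label{eq:sinr}
\mathsf{SINR}_i\ge\frac{\|\Gamma_k^{-1}\|^{-2}}{\SNR^{-1}+f_H(z)} .
\end{equation}
If the schedule and $z$ do not depend on the in-cell channels, then $\Gamma_k$ has independent $\mathcal{CN}(0,1)$ entries. In that case a leakage of $O(1/\SNR)$ gives $KS$ DoF.

\section{DoF Achievability}\label{sec:dof}

\subsection{Local Form of the Leakage}

Fix $z$ and orthonormal complements $\bar U_i$ and $\bar P_k$. Write
\[
[U_i\ \bar U_i]^*H_{ik}[P_k\ \bar P_k]=\begin{bmatrix}E_{ik}&B_{ik}\\ C_{ik}&D_{ik}\end{bmatrix}.
\]
We call $E$ the \emph{residual}. Points near $z$ have coordinates $\xi=(X,Y)$, which stand for the spans of $U_i+\bar U_iX_i^*$ and $P_k+\bar P_kY_k$. In these coordinates, link $(i,k)$ contributes
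\[
\big\|(I+X_iX_i^*)^{-1/2}(E_{ik}+X_iC_{ik}+B_{ik}Y_k+X_iD_{ik}Y_k)(I+Y_k^*Y_k)^{-1/2}\big\|^2
\]
to the leakage. Define a complex-linear map $\Psi$, with adjoint $\Psi^*$, by
\[
(\Psi\xi)_{ik}=X_iC_{ik}+B_{ik}Y_k,\qquad
\Psi^*F=\Big(\sum_kF_{ik}C_{ik}^*,\ \sum_iB_{ik}^*F_{ik}\Big).
\]
Expanding gives $f_H=\|E\|^2+2\operatorname{Re}\langle E,\Psi\xi\rangle+q(\xi)+O(\|\xi\|^3)$, where
\begin{align*}
q(\xi)&=\|\Psi\xi\|^2-\Theta(\xi)+2\operatorname{Re}\sum_{i,k}\langle E_{ik},X_iD_{ik}Y_k\rangle,\\
\Theta(\xi)&=\sum_{i,k}\big(\|X_i^*E_{ik}\|^2+\|E_{ik}Y_k^*\|^2\big).
\end{align*}
Thus $z$ is stationary if and only if $\Psi^*E=0$. Multiplying $\xi$ by $\sqrt{-1}$ reverses the sign of the last term of $q$, so
\begin{equation}\label{eq:levi}
q(\xi)+q(\sqrt{-1}\,\xi)=2\|\Psi\xi\|^2-2\Theta(\xi).
\end{equation}
The next criterion is known~\cite{BCT,GBS}.

\begin{lemma}\label{lem:feas}
The network is feasible if and only if $\Psi$ is onto for some $(B,C)$. In that case $\Psi$ is onto for almost every $(B,C)$.
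\end{lemma}
\begin{IEEEproof}
The pairs $(H,z)$ with $E=0$ form a vector bundle over $\mathcal Z$. Its projection to $H$ is a submersion exactly where $\Psi$ is onto. If this happens somewhere, the image contains an open set. Otherwise the image is null by Sard's theorem. Finally, the minors of $\Psi$ are polynomials in $(B,C)$.
\end{IEEEproof}

\subsection{Absence of Spurious Minima}

By \eqref{eq:levi}, it suffices to find $\xi\in\ker\Psi$ with $\Theta(\xi)>0$. Counting dimensions gives a vector in the kernel, but $\Theta$ may vanish on it. We therefore separate the streams that leak from those that do not.

Let $z$ be stationary. Let $\rho_i$ be the rank of the block row $[E_{ik}]_k$, and let $\rho_k$ be the rank of the block column $[E_{ik}]_i$. Choose bases $U_i=[U_i'\ U_i'']$ and $P_k=[P_k'\ P_k'']$, with $\rho_i$ and $\rho_k$ columns in the first parts, such that
\[
E_{ik}=\diag(E'_{ik},0).
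\]
Then $E'$ has \emph{full rank at every node}: $[E'_{ik}]_k$ has independent rows and $[E'_{ik}]_i$ has independent columns.

Call $\xi$ \emph{active} if it is supported on the first $\rho_i$ rows of each $X_i$ and the first $\rho_k$ columns of each $Y_k$. Call it \emph{idle} if it vanishes there. Denote the two subspaces by $\mathcal X'$ and $\mathcal X''$. By the rank property,
\begin{equation}\label{eq:theta}
\Theta(\xi'+\xi'')=\Theta(\xi')>0\quad\text{for }0\ne\xi'\in\mathcal X',\ \xi''\in\mathcal X''.
\end{equation}
Let $\mathcal T$ be the space of all families
\[
F_{ik}=\diag(F'_{ik},0)+\alpha_iE_{ik}+E_{ik}\beta_k,
\]
where $F'_{ik}\in\C^{\rho_i\times\rho_k}$, $\alpha_i\in\C^{s_i\times s_i}$ and $\beta_k\in\C^{d_k\times d_k}$ are arbitrary. The first lemma uses feasibility, and the second uses genericity.

\begin{lemma}\label{lem:active}
If the network is feasible and $z$ is stationary with $E\ne0$, there is a nonzero $\zeta\in\mathcal X'$ with $\Psi\zeta\in\mathcal T^\perp$.
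\end{lemma}
\begin{IEEEproof}
For small $\theta=(F',\alpha,\beta)$, put
\[
F_{ik}(\theta)=(I+\alpha_i)\diag(E'_{ik}+F'_{ik},0)(I+\beta_k).
\]
For $(\tilde B,\tilde C)$ near $(B,C)$, define
\[
g(\theta,\tilde B,\tilde C)=\Big((I+\alpha_i)^{-1}\sum_kF_{ik}(\theta)\tilde C_{ik}^*,\ \ \sum_i\tilde B_{ik}^*F_{ik}(\theta)(I+\beta_k)^{-1}\Big).
\]
The last $s_i-\rho_i$ rows of the first component vanish identically. So do the last $d_k-\rho_k$ columns of the second. Hence $g$ takes values in $\mathcal X'$.

Since $\Psi^*E=0$, we have $g(0,B,C)=0$. For the same reason, the derivative of $g$ in $\theta$ at this point is $\Psi^*$ applied to the derivative of $F(\theta)$. Its image is therefore $\Psi^*\mathcal T$, and $\Psi^*\mathcal T\subseteq\mathcal X'$.

Suppose that $\Psi^*\mathcal T=\mathcal X'$. By the implicit function theorem, every $(\tilde B,\tilde C)$ near $(B,C)$ admits a small $\theta$ with $g=0$. Then $F(\theta)$ is nonzero and orthogonal to the range of the map $\Psi$ built from $(\tilde B,\tilde C)$. This map thus fails to be onto on an open set, contradicting Lemma~\ref{lem:feas}.

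Hence $\Psi^*\mathcal T$ is a proper subspace of $\mathcal X'$. Take a nonzero $\zeta\in\mathcal X'$ orthogonal to it.
\end{IEEEproof}

\begin{lemma}\label{lem:idle}
For almost every $H$, every stationary point of $f_H$ satisfies $\mathcal T^\perp\subseteq\Psi\mathcal X''$.
\end{lemma}
\begin{IEEEproof}
There are finitely many rank patterns $\rho$, so fix one. Let $\mathcal C$ be the set of triples $(H,U',P')$ with the following properties:
\begin{itemize}
\item the subspaces $U',P'$ have dimensions $\rho$;
\item $E'_{ik}=U_i'^*H_{ik}P_k'$ has full rank at every node;
\item $(U',P')$ is stationary for the leakage with dimensions $\rho$.
\end{itemize}
Given $(U',P',E')$, stationarity is a linear condition on the off-diagonal blocks of $H$. By the rank property, it consists of
\[
\sum_i\rho_i(L_i-\rho_i)+\sum_k\rho_k(M_k-\rho_k)
\]
independent complex equations. This number is the dimension of the space of $(U',P')$. So $\mathcal C$ is a smooth manifold with the same dimension as the channel space.

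Let $\mathcal M$ consist of a point of $\mathcal C$ together with subspaces $U_i''\perp U_i'$ and $P_k''\perp P_k'$, of dimensions $s_i-\rho_i$ and $d_k-\rho_k$, such that on every link
\begin{equation}\label{eq:three}
U_i''^*H_{ik}P_k'=0,\qquad U_i'^*H_{ik}P_k''=0,\qquad U_i''^*H_{ik}P_k''=0 .
\end{equation}
Given all the subspaces and $E'$, the admissible $H$ form an affine space of constant dimension. Indeed, three blocks of each $H_{ik}$ vanish, and stationarity leaves $\rho_i(L_i-s_i)$ independent equations at receiver $i$ and $\rho_k(M_k-d_k)$ at transmitter $k$. So $\mathcal M$ is also a smooth manifold. Every stationary point of $f_H$ with pattern $\rho$ gives a point of $\mathcal M$.

By Sard's theorem, the critical values of the projection $\pi:\mathcal M\to\mathcal C$ form a null set. Its image in the channel space is null as well, because the dimensions are equal. Take $H$ outside this image. Then $\pi$ is a submersion at each point above $H$.

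Let $F\in\mathcal T^\perp$. This means that the upper left blocks of $F$ vanish and that
\[
\sum_kF_{ik}E_{ik}^*=0,\qquad \sum_iE_{ik}^*F_{ik}=0 .
\]
Put $H_{ik}(t)=H_{ik}-tU_iF_{ik}P_k^*$. The block $E'$ does not change with $t$, and the two identities say that $(U',P')$ remains stationary. Thus $(H(t),U',P')$ is a curve in $\mathcal C$.

Lift its velocity at $t=0$ to $\mathcal M$. The subspaces $U'$ and $P'$ have zero velocity, so the velocities of $U''$ and $P''$ are orthogonal to them. These velocities therefore define an idle direction $\xi$. Differentiating \eqref{eq:three} gives $\Psi\xi=F$ in three of the four blocks. In the upper left block both sides are zero.
\end{IEEEproof}

\begin{theorem}[No spurious minima]\label{th:land}
Let the network be feasible. For almost every $H$, every stationary point of $f_H$ is a zero or a strict saddle. Moreover, $\Psi$ is onto at every zero.
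\end{theorem}
\begin{IEEEproof}
Let $z$ be stationary with $E\ne0$, and take $\zeta$ from Lemma~\ref{lem:active}. Lemma~\ref{lem:idle} gives an idle $\xi''$ with $\Psi\xi''=\Psi\zeta$. The direction $\xi=\zeta-\xi''$ lies in $\ker\Psi$, and $\Theta(\xi)>0$ by \eqref{eq:theta}. By \eqref{eq:levi}, $q$ is negative at $\xi$ or at $\sqrt{-1}\,\xi$.

At a zero we have $\mathcal T=\{0\}$, so Lemma~\ref{lem:idle} says that $\Psi$ is onto.
\end{IEEEproof}

\subsection{Global Convergence}

Let $\Phi:\mathcal Z\to\mathcal Z$ denote one receive update followed by one transmit update. Constants in this subsection may depend on $H$, $\mu$ and $m$.

\begin{lemma}\label{lem:descent}
The map $\Phi$ is a diffeomorphism that fixes every stationary point. There is a function $\delta(z)\ge0$ such that
\[
f_H(z)-f_H(\Phi z)\gtrsim\delta(z)^2,\qquad \dist(z,\Phi z)+\|\nabla f_H(z)\|\lesssim\delta(z).
\]
\end{lemma}
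\begin{IEEEproof}
See Appendix~\ref{app:descent}.
\end{IEEEproof}

\begin{theorem}[Global convergence]\label{th:conv}
Let the network be feasible. For almost every $H$, all $\mu>0$ and $m\ge1$, and almost every initial point $z_0$, the iterates $z_t=\Phi^tz_0$ converge to a zero of $f_H$. The leakage decays geometrically in $t$.
\end{theorem}
\begin{IEEEproof}
Fix $H$ as in Theorem~\ref{th:land} and write $f=f_H$.

We first show that every orbit converges. The values $f(z_t)$ decrease to a limit $f_\infty$. Put $e_t=f(z_t)-f_\infty$. If $e_t=0$ for some $t$, the orbit stops at a stationary point. Otherwise, since $f$ is real analytic and $\mathcal Z$ is compact, the \L ojasiewicz inequality~\cite{AMA} gives $\vartheta\in(0,1)$ with $\|\nabla f(z_t)\|\gtrsim e_t^\vartheta$ for large $t$. Concavity and Lemma~\ref{lem:descent} yield
\[
e_t^{1-\vartheta}-e_{t+1}^{1-\vartheta}\gtrsim e_t^{-\vartheta}\delta(z_t)^2\gtrsim\delta(z_t).
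\]
So $\sum_t\delta(z_t)<\infty$, and the orbit converges to a stationary point.

Next, let $z$ be a strict saddle and let $J$ be the derivative of $\Phi$ at $z$. Write $q(\xi)=\langle\xi,A\xi\rangle$ with $A$ real symmetric. Lemma~\ref{lem:descent} gives $f(w)-f(\Phi w)\gtrsim\|\nabla f(w)\|^2$ for all $w$. Comparing second-order terms at $z$, we get
\[
q(\xi)-q(J\xi)\gtrsim\|A\xi\|^2\gtrsim|q(\xi)| .
\]
If $q(\xi)<0$, then $q(J^t\xi)$ tends to $-\infty$ exponentially fast. Hence $J$ has an eigenvalue of modulus greater than one.

For a $C^1$ self-map of a manifold with everywhere invertible derivative, the initial points whose orbits converge to fixed points with such an eigenvalue form a null set~\cite[Theorem~2]{Lee}. By Theorem~\ref{th:land}, almost every orbit therefore converges to a zero.

Near that zero $\Psi$ is onto, so $\|\nabla f\|^2=4\|\Psi^*E\|^2\gtrsim f$. Each round then reduces $f$ by a fixed fraction.
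\end{IEEEproof}

We now apply this to the downlink. There $E$ has $K(K-1)S^2$ entries and $\mathcal Z$ has complex dimension $KS(M-S+L-1)$. The first number exceeds the second by $KS\tau$. Feasibility for such networks was studied in~\cite{Zhuang,LiuYang}; we need the following explicit form.

\begin{lemma}\label{lem:rank}
In the downlink there exist $(B,C)$ and a set $\mathcal A$ of entries of $E$, with $\max\{\tau,0\}$ entries for each scheduled user, such that the range of $\Psi$ and the coordinate vectors of $\mathcal A$ together span all residuals.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

\begin{corollary}\label{cor:dof}
The downlink is feasible if and only if $KS\le M+L-1$. In that case the procedure of Section~\ref{sec:scheme} achieves $KS$ DoF with $N=S$ users per cell. Almost surely, $O(\log\SNR)$ rounds bring the leakage below the noise level.
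\end{corollary}
\begin{IEEEproof}
If $\tau>0$, then $\Psi$ cannot be onto. If $\tau\le0$, it is onto for the choice in Lemma~\ref{lem:rank}. Apply Lemma~\ref{lem:feas}, Theorem~\ref{th:conv} and \eqref{eq:sinr}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:conv} covers every finite $m$, but not the exact eigenvector update of~\cite{GCJ}, which need not be smooth or invertible. Theorem~\ref{th:land} concerns the leakage itself, so it applies to any algorithm that minimizes it.
\end{remark}

\section{Alignment in Polynomial Time}\label{sec:poly}

Theorem~\ref{th:conv} does not bound how the running time grows with the network. For $S=1$, which is the $K$-user single-stream interference channel, we obtain such a bound with a centralized algorithm. We count exact arithmetic operations, square roots, comparisons and random samples.

\begin{theorem}[Polynomial complexity]\label{th:poly}
Let $S=1$, $K\le M+L-1$ and $0<\eta,\epsilon<1/4$. There is a randomized algorithm that outputs filters with leakage at most $\epsilon$ within
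\[
\mathrm{poly}(M,L,1/\eta)\cdot\log_2\log_2(1/\epsilon)
\]
operations, with probability at least $1-\eta$ over the channel and its own randomness.
\end{theorem}

By appending users with simulated Gaussian channels, we may assume $K=M+L-1$. Then $\Psi$ is square of size $n=K(K-1)$. A zero of $f_H$ is \emph{regular} if $\Psi$ is invertible there. Let $\mathcal O$ be the set of $K\times K$ binary matrices with zero diagonal and all row and column sums equal to $L-1$. The algorithm is as follows.
\begin{itemize}
\item Step 1: Draw independent standard complex Gaussian vectors $a_{ik}\in\C^L$ and $b_{ik}\in\C^M$. Put $G_{ik}=a_{ik}b_{ik}^*$.
\item Step 2: Draw $\Omega$ nearly uniformly from $\mathcal O$. Choose $u_i$ orthogonal to the $L-1$ vectors $a_{ik}$ with $\Omega_{ik}=1$. Choose $P_k$ orthogonal to the $M-1$ vectors $b_{ik}$ with $i\ne k$ and $\Omega_{ik}=0$.
\item Step 3: Follow this zero of $f_G$ along $H(t)=(1-t)G+tH$, $0\le t\le1$, by Newton's method.
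\end{itemize}

Almost surely, $u_i^*a_{ik}=0$ holds exactly when $\Omega_{ik}=1$, so different matrices $\Omega$ give different zeros. These zeros are almost surely regular, because $\Psi$ splits into one invertible block per node. Each thus starts a branch $z(t)$ of regular zeros of $f_{H(t)}$, and distinct branches are disjoint. Let
\[
I(\Omega)=\int\|\Psi^{-1}\|^2\,dt,
\]
taken along the branch over its maximal interval of existence in $[0,1]$.

\begin{lemma}\label{lem:avg}
If $\Omega$ is uniform on $\mathcal O$, then $\Ex\,I(\Omega)\le6K^6$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:avg}.
\end{IEEEproof}

\begin{lemma}\label{lem:track}
Let $R=\|G\|+\|H\|$. If $I(\Omega)<\infty$, the branch reaches $t=1$, and leakage at most $\epsilon$ is obtained after $O\big(1+R^2I(\Omega)+\log\log(4+R/\epsilon)\big)$ Newton steps. The implied constant is absolute.
\end{lemma}
\begin{IEEEproof}
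See Appendix~\ref{app:track}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:poly}]
Form the bipartite graph that joins each link to the scalar unknowns at its two ends. A perfect matching assigns $L-1$ links to every receiver and $M-1$ to every BS. Marking the links assigned to receivers gives an element of $\mathcal O$. Each element arises from the same number of matchings, namely $((L-1)!\,(M-1)!)^K$.

Perfect matchings of a bipartite graph can be sampled within total variation $\eta/3$ of uniform in time polynomial in its size and $\log(1/\eta)$~\cite{JSV}. This implements Step~2.

We have $\Ex R^2=O(K^4)$. By Lemma~\ref{lem:avg} and Markov's inequality, both $R^2=O(K^4/\eta)$ and $I(\Omega)=O(K^6/\eta)$ hold with probability at least $1-\eta$. Now apply Lemma~\ref{lem:track}. Each Newton step costs $O(K^6)$ operations.
\end{IEEEproof}

\section{Optimal User Scaling Law}\label{sec:users}

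When $\tau\ge1$, exact alignment is infeasible and the deficit must be made up by user selection. Let $f_{\min}$ be the least leakage over all schedules and all $z$. Constants in this section depend only on $K,M,L,S$.

\begin{lemma}\label{lem:threshold}
Let $\tau\ge1$, let $\epsilon>0$ be small, and put $x=N\epsilon^{2\tau}$. Then
\[
\Pr\{f_{\min}\le\epsilon^2\}\lesssim x^{KS},
\]
and, if $x\ge1$,
\[
\Pr\{f_{\min}>KS\epsilon^2\}\lesssim 1/x .
\]
\end{lemma}
\begin{IEEEproof}
For the first bound, fix a schedule. Let $e$ be the number of entries of $E$ and let $v=\dim_{\C}\mathcal Z$, so that $e-v=KS\tau$. Take an $\epsilon$-net of $\mathcal Z$ with $O(\epsilon^{-2v})$ points.

The function $\sqrt{f_H}$ is $O(\|H\|)$-Lipschitz. If its minimum is at most $\epsilon$, then some net point has $\|E\|\lesssim\epsilon(1+\|H\|)$. For small $\epsilon$ this implies $\|E\|\lesssim\epsilon(1+\|(B,C,D)\|)$. At a fixed point the blocks are independent Gaussians, so this event has probability $O(\epsilon^{2e})$. A union bound over the net and at most $N^{KS}$ schedules proves the first bound.

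For the second bound, take $z$ to be coordinate subspaces. Take $E=0$, $D=0$, and $(B,C)$ from Lemma~\ref{lem:rank}. Split the cross channels of scheduled user $i$ as $(a_i,b_i)$, where $a_i\in\C^\tau$ lists its entries in $\mathcal A$. The equations
\[
E_{ik}+X_iC_{ik}+B_{ik}Y_k+X_iD_{ik}Y_k=0
\]
have a surjective derivative in $(\xi,a)$. By the implicit function theorem, there are a closed ball $\mathcal B$ and a smooth map $g$ such that the channel $(g(b),b)$ admits exact alignment for every $b\in\mathcal B$.

Form $S$ disjoint groups of $N'=\lfloor N/S\rfloor$ users in each cell, and consider schedules that take one user from each group. Call a schedule \emph{good} if $b\in\mathcal B$ and $\|a_i-g_i(b)\|\le\epsilon$ for all $i$. A good schedule has leakage at most $KS\epsilon^2$ at the filters that align $(g(b),b)$. A given schedule is good with probability $p\gtrsim\epsilon^{2KS\tau}$.

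Suppose that two schedules share exactly $j$ users. Condition on the first schedule's channels and on all the vectors $b_i$. For the second schedule to be good, each of its $KS-j$ fresh vectors $a_i$ must fall in a prescribed ball of radius $\epsilon$. So both are good with probability $O(p\,\epsilon^{2\tau(KS-j)})$. Disjoint schedules are independent. The number $\Lambda$ of good schedules therefore satisfies
\[
\frac{\operatorname{Var}\Lambda}{(\Ex\Lambda)^2}\lesssim\sum_{j=1}^{KS}(N'\epsilon^{2\tau})^{-j}\lesssim\frac1x .
\]
Chebyshev's inequality completes the proof.
\end{IEEEproof}

In particular, $f_{\min}$ is of exact order $N^{-1/\tau}$ in probability.

\begin{theorem}[User scaling law]\label{th:users}
Let $\tau=KS+1-M-L\ge1$. If $N=\omega(\SNR^\tau)$, then $KS$ DoF are achievable. If $N=O(\SNR^{\tau'})$ with $0\le\tau'<\tau$, then no linear scheme with $S$ users per cell achieves more than
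\[
KS-\tfrac12\big(1-\tau'/\tau\big)
\]
DoF, even with global channel knowledge.
\end{theorem}
\begin{IEEEproof}
For achievability, use Lemma~\ref{lem:threshold} with $\epsilon^2=1/\SNR$. The choice depends only on cross channels, so \eqref{eq:sinr} applies.

For the converse, fix $0<\delta<(1-\tau'/\tau)/2$. With probability tending to one, every channel matrix has norm at most $\log\SNR$. Then every user has $\mathsf{SINR}_i\le\SNR\log^2\SNR$.

Suppose that all scheduled users have $\mathsf{SINR}_i\ge\SNR^{1-\delta}$. Each desired coefficient then has modulus at least $\SNR^{-\delta/2}$. Each interfering coefficient has modulus at most $\SNR^{-(1-\delta)/2}\log\SNR$. Since $\delta<1/2$, the in-cell matrix with rows $u_i^*H_{ik}W_k$ has smallest singular value at least $\frac12\SNR^{-\delta/2}$ for large SNR. Hence
\[
\sigma_{\min}(W_k)\gtrsim\SNR^{-\delta/2}/\log\SNR .
\]
Taking $P_k=W_k(W_k^*W_k)^{-1/2}$ gives $f_{\min}\lesssim\SNR^{-1+2\delta}\log^4\SNR$. Because $\tau'<\tau(1-2\delta)$, Lemma~\ref{lem:threshold} shows that this has vanishing probability.

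So, with probability tending to one, some user has $\mathsf{SINR}_i<\SNR^{1-\delta}$, and the DoF are at most $KS-\delta$. Let $\delta$ approach its upper limit.
\end{IE​EEproof}

\begin{remark}
Corollary~\ref{cor:dof} and Theorem~\ref{th:users} give the optimal exponent $\max\{\tau,0\}$. The ODIA exponent is $\tau+M-S$, so ODIA is optimal among linear schemes exactly when $S=M$. For $K=3$, $M=4$ and $L=S=2$, as simulated in~\cite{ODIA}, the exponent falls from three to one. A fifth BS antenna removes the need for user scaling, whereas the ODIA exponent stays at three.
\end{remark}

\begin{remark}
The schedule in Theorem~\ref{th:users} is found by a joint search over cells. The converse concerns linear schemes as defined in Section~\ref{sec:model}. It does not cover symbol extensions or structured codes.
\end{remark}

\section{Conclusion}\label{sec:conc}

Whenever generic channels can be aligned, the leakage has no spurious local minimum, and a distributed iteration finds an exact solution almost surely. For one stream per cell, a solution can be computed in polynomial time. Past the feasibility limit, each missing antenna costs exactly one factor of SNR in the number of users. Polynomial complexity for several streams per cell remains open, as does a distributed scheduler with the optimal exponent.

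\appendices

\section{Proof of Lemma \ref{lem:descent}}\label{app:descent}

Consider one step $U_i\mapsto\operatorname{span}(A^{-1}U_i)$ with $A=I+\mu Q_i$. With the transmit spaces fixed, this is an invertible linear action on the receive spaces. So it is a diffeomorphism of $\mathcal Z$.

Write $A$ in blocks with respect to $[U_i\ \bar U_i]$. The new space is spanned by $U_i+\bar U_iZ$, where $Z=-A_{22}^{-1}A_{21}$. The trace of $A$ on the new space equals
\[
\tr\big[(I+Z^*Z)^{-1}(A_{11}-A_{12}A_{22}^{-1}A_{21})\big]\le\tr A_{11}-\tr(Z^*A_{22}Z)\le\tr A_{11}-\|Z\|^2 .
\]
Here we used that the Schur complement is positive semidefinite and that $A_{22}\succeq I$.

Thus the leakage at receiver $i$ drops by at least $\|Z\|^2/\mu$, and its subspace moves by $O(\|Z\|)$. The gradient with respect to this subspace is $2A_{21}/\mu=-2A_{22}Z/\mu$. It is $O(\|Z\|)$, and it vanishes exactly when $Z=0$. The same statements hold at the transmitters.

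Let $\delta(z)$ be the sum of $\|Z\|$ over all nodes and all $2m$ steps of a round. The bounds on the decrease and the distance follow by summation. The gradient is Lipschitz, so its transmit part at $z$ differs by $O(\delta(z))$ from its value at the start of the transmit update. This gives the gradient bound.

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}

Put $r=KS-M$. For each $k$, stack the rows $B_{ik}$ into a $(K-1)S\times(M-S)$ matrix $B_k$, chosen with all maximal minors nonzero. Let $F$ be orthogonal to the range of $\Psi$, and let $F_{ik}[s]$ denote the $s$-th entry of $F_{ik}$. Each vector $(F_{ik}[s])_i$ lies in $\ker B_k^*$.

If $r\le0$, this kernel is zero and we are done. Otherwise, a vector in the kernel vanishes as soon as $r$ of its entries do.

Join each pair $(k,s)$ to all scheduled users outside cell $k$. This bipartite graph is $(K-1)S$-regular and $r\le(K-1)S$. By K\"onig's theorem it has an $r$-regular spanning subgraph.

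For user $i$, pick $\min\{r,L-1\}$ of its neighbors $(k,s)$ in this subgraph. Let the corresponding columns $s$ of $C_{ik}$ be distinct standard basis vectors, and let all its other columns of $C$ be zero. Place the entries indexed by its remaining $\max\{r-L+1,0\}=\max\{\tau,0\}$ neighbors in $\mathcal A$.

Suppose that $F$ also vanishes on $\mathcal A$. Then $\sum_kF_{ik}C_{ik}^*=0$ shows that $F$ vanishes on every edge of the subgraph. Each vector $(F_{ik}[s])_i$ thus has $r$ zero entries, so $F=0$.

\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}

Fix $t\in(0,1]$. For invertible $\Psi$, Cramer's rule gives
\[
|\det\Psi|^2\|\Psi^{-1}\|^2=\sum_{e,x}|\det\Psi_{e,x}|^2,
\]
where $\Psi_{e,x}$ omits the row of link $e$ and the column of unknown $x$. Apply the coarea formula~\cite[Ch.~13]{BCSS} to the pairs $(H(t),z)$ with $E=0$, and use unitary invariance. This gives
\begin{equation}\label{eq:kr}
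\Ex\sum_{\text{regular zeros}}\|\Psi^{-1}\|^2\le\operatorname{vol}(\mathcal Z)\,p(t)^n\sum_{e,x}\Ex\big[|\det\Psi_{e,x}|^2\,\big|\,E=0\big].
\end{equation}
The right side is evaluated at the point $z$ spanned by the first coordinate vectors, and $p(t)$ is the density of one entry of $E$ at zero. Also, $\operatorname{vol}(\mathcal Z)=\pi^n/\Delta$ with $\Delta=((L-1)!\,(M-1)!)^K$.

Consider one link, and let $a_1,b_1$ be the first entries of its two Gaussian vectors. Given $(a_1,b_1)$, the entries of $E$, $B$ and $C$ are independent, and those of $B$ and $C$ are centered. So distinct entries in a row of $\Psi$ remain uncorrelated given $E=0$.

Given $a_1$ alone, $E$ and the entries of $B$ are independent $\mathcal{CN}(0,w)$ variables, where $w=(1-t)^2|a_1|^2+t^2$. Hence $p(t)=\Ex[1/(\pi w)]$. Given $E=0$, each entry of $B$ has second moment $1/(\pi p(t))$. By symmetry, so does each entry of $C$.

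The rows of $\Psi$ are independent. Expanding the determinant therefore gives
\[
\Ex\big[|\det\Psi_{e,x}|^2\,\big|\,E=0\big]=(\pi p(t))^{-(n-1)}\per(A_{e,x}),
\]
where $A$ is the incidence matrix of links and unknowns.

We claim that $\per(A_{e,x})\le2K^2\Delta|\mathcal O|$. A matching counted by this permanent assigns every link other than $e=(i,k)$ to one of its ends. At most $\Delta$ matchings give the same assignment. Assign $e$ to receiver $i$, and encode the result by a binary matrix $\Omega$ with zero diagonal. There are three cases.
\begin{itemize}
\item If $x$ belongs to receiver $i$, then $\Omega\in\mathcal O$.
\item If $x$ belongs to receiver $i'\ne i$, then rows $i$ and $i'$ have sums $L$ and $L-2$. At least two columns $j$ have $\Omega_{ij}=1$ and $\Omega_{i'j}=0$. Choose one with $j\ne i'$ and flip both entries.
\item If $x$ belongs to BS $k'$, then row $i$ and column $k'$ both have sum $L$. If $\Omega_{ik'}=1$, flip this entry. Otherwise choose $i'$ with $\Omega_{i'k'}=1$. Row $i'$ has only $L-2$ ones outside column $k'$, so some $j\ne i'$ has $\Omega_{ij}=1$ and $\Omega_{i'j}=0$. Flip $\Omega_{ij}$, $\Omega_{i'j}$ and $\Omega_{i'k'}$.
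\end{itemize}
In each case the result lies in $\mathcal O$, and there are at most $1+K^2$ ways to undo the change. This proves the claim.

As $n\le K^2$, the right side of \eqref{eq:kr} is at most $2K^6|\mathcal O|\,\pi p(t)$. The substitution $s=t/(1-t)$ gives
\[
\int_0^1\pi p(t)\,dt=\Ex\int_0^\infty\frac{ds}{|a_1|^2+s^2}=\frac{\pi^{3/2}}2<3 .
\]
The $|\mathcal O|$ branches consist of distinct regular zeros. Integrating \eqref{eq:kr} over $t$ and dividing by $|\mathcal O|$ proves the lemma.

\section{Proof of Lemma \ref{lem:track}}\label{app:track}

All constants here are absolute. Let $\gamma(t,w)=R\|\Psi^{-1}\|$, evaluated for the channel $H(t)$ at $w\in\mathcal Z$. The operator norm of $\Psi$ is at most $R$, so $\gamma\ge1$. We use three facts.

First, $1/\gamma$ is $O(1)$-Lipschitz in $(t,w)$. Indeed, with suitably chosen bases, $\Psi$ is $O(R)$-Lipschitz in operator norm. The map $A\mapsto1/\|A^{-1}\|$ is $1$-Lipschitz in that norm.

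Second, differentiating $E=0$ shows that the branch moves with speed at most $\gamma$.

Third, a Newton step sends $w$ to the point with coordinates $-\Psi^{-1}E$ in the chart at $w$. Suppose that a zero lies at distance $\delta$ from $w$, with $\gamma\delta$ small. Its coordinates satisfy $\|\xi\|\le2\delta$ and $E+\Psi\xi+(X_iD_{ik}Y_k)=0$. The last term has norm at most $R\|\xi\|^2$. So the step lands within $O(\gamma\delta^2)$ of the zero.

Choose a small constant $c_1$ and a much smaller constant $c_2$. We maintain a point $w$ within $c_1/\gamma$ of the branch, where $\gamma$ is evaluated on the branch. By the first fact, $\gamma(t,w)$ is within a factor two of this value.

Advance $t$ by $c_2/\gamma(t,w)^2$, stopping at $1$. Along the branch, $|d(1/\gamma)/dt|=O(\gamma)$. So during this advance $\gamma$ changes by at most a factor two, the branch continues to exist, and it moves by $O(c_2/\gamma)$. One Newton step then restores the invariant.

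Every advance except the last contributes at least a constant to $\int\gamma^2dt=R^2I(\Omega)$. Hence $t=1$ is reached within $O(1+R^2I(\Omega))$ steps. At $t=1$, each further step squares a constant multiple of $\gamma\delta$, and the leakage is $O(R^2\delta^2)$. This gives the remaining term.

\end{document}
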